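# Second order asymptotics for the Bayes risk of the multi-armed bandit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sampler makes $T$ draws from $K$ Bernoulli or normal populations, whose means have a smooth prior, and pays for each draw from a population that is not the best. Lai (1987) showed that the smallest Bayes risk is asymptotic to $\frac12A\log^2T$. Many policies attain this rate, so it does not separate them. We count their errors to second order, as Hjort and Fenstad (1995) did for estimators, and prove that the smallest risk is
$$\tfrac12A\log^2T-\tfrac32A\log T\log\log T+B\log T+o(\log T),$$
with $B$ explicit. The means may be dependent under the prior. All three terms are attained by one policy which makes no use of the prior. Adding a constant $c$ to its stopping threshold raises the risk by $A(c+e^{-c}-1)\log T+o(\log T)$.

**Key words:** *asymptotic deficiency, Bayes risk, multi-armed bandit, number of $\varepsilon$-misses, second order optimality, square root boundary*

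**1. Introduction.** Suppose that arm $j$, for $j=1,\dots,K$ with $K\ge2$, produces independent observations $X_{j,1},X_{j,2},\dots$ with mean $\theta_j\in J$. We treat two models:

- normal observations with unit variance, where $J=\mathbb R$ and the variance function is $V(u)=1$;
- Bernoulli observations, where $J=(0,1)$ and $V(u)=u(1-u)$.

A policy pulls $T$ arms one after another, using past observations and possibly randomisation. Let $N_j$ be the number of pulls of arm $j$, and put $\theta^*=\max_i\theta_i$ and $\Delta_j=\theta^*-\theta_j$. The regret and the Bayes risk are
$$\mathcal R=\sum_j\Delta_jN_j,\qquad R_T=E\,\mathcal R. \tag{1.1}$$
Here $\theta$ has a positive and continuously differentiable density $h$ on $J^K$, and we assume that
$$h(\theta)+|\partial h(\theta)/\partial\theta_j|\le C_0\prod_i(1+|\theta_i|)^{-3}\quad\text{for all }j. \tag{1.2}$$
This covers the uniform prior in the Bernoulli model and every nondegenerate multinormal prior in the normal model. Let $R_T^*$ be the infimum of $R_T$ over all policies, and write $L=\log T$.

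For given $j$ and $\theta_{-j}=(\theta_i)_{i\ne j}$, put $\mu=\max_{i\ne j}\theta_i$, and let $h_j(x)$ be the value of $h$ when $\theta_j=x$. Lai (1987) proved, under regularity conditions of his own, that
$$R_T^*\sim\tfrac12AL^2,\qquad A=\sum_j\int V(\mu)h_j(\mu)\,d\theta_{-j}. \tag{1.3}$$
This is a first order statement. Lai himself showed that a whole class of index policies attains it, and it leaves open both the next terms of $R_T^*$ and the choice among such policies. We prove that
$$R_T^*=\tfrac12AL^2-\tfrac32AL\log L+BL+o(L). \tag{1.4}$$
With $d(x,y)$ the Kullback–Leibler divergence from mean $x$ to mean $y$, the last constant is
$$\begin{aligned}B={}&\{2-\log(8\sqrt\pi)\}A-\sum_j\int V(\mu)\log V(\mu)\,h_j(\mu)\,d\theta_{-j}\\&+\lim_{\varepsilon\to0}\Big[E\sum_j\frac{\Delta_j\,I\{\Delta_j>\varepsilon\}}{d(\theta_j,\theta^*)}+2A\log\varepsilon\Big].\end{aligned} \tag{1.5}$$
The limit is the finite part of the divergent prior mean of the constant of Lai and Robbins (1985).

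Our way of comparing policies follows Hjort and Fenstad (1995). They compare estimators with the same limit distribution through the expected number of times each misses its target by $\varepsilon$. The leading terms, of order $\varepsilon^{-2}$, cancel, and the limit of the difference is averaged over a prior and minimised over a tuning constant. In (1.1), $N_j$ is likewise a count of errors, with the gap $\Delta_j$ in the role of $\varepsilon$. The risk is dominated by small gaps, so we need the expected count to within $o(\Delta_j^{-2})$. Our counts are stopping times, and at the decisive step Wald's identities replace the termwise Edgeworth expansions of that paper.

The closest earlier work on the risk itself is as follows. Kaufmann (2018) extends Lai's lower bound for product priors, and her simulations indicate sizeable lower order terms. Atsidakou et al. (2023) give finite-time upper bounds of order $L^2$. For normal arms, Ren and Zhang (2024) prove a regret bound for Lai's index whose prior average is $\frac12AL^2-AL\log L+O(L)$. They also obtain a term $-3\log\log T$ for an index with constant exploration level, but averaging that bound doubles the leading constant. We know of no earlier lower bound for $K$ unknown arms that goes beyond (1.3).

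Several ingredients are borrowed. The shape of our threshold, including its constant, is known from continuous-time problems with one unknown arm; see Chernoff and Ray (1965), Chang and Lai (1987) and Lai (1987). Mixture likelihood ratios and second order formulae for square root boundaries are classical in sequential testing; see Pollak (1978) and Siegmund (1985). The information inequality is used as in Garivier, Ménard and Stoltz (2019). Our policy combines successive elimination (Even-Dar, Mannor and Mansour, 2006) with heavy sampling of a provisional winner (Jin et al., 2021).

Section 2 studies one arm against a fixed level. Section 3 gives the lower bound. Section 4 constructs the policies and proves (1.4), and Section 5 works out some special cases.

**2. General results for one arm against a fixed level.**

*2A. Notation.* Put
$$a=L^{1/10},\qquad \omega=e^{-a/4},\qquad \eta=a^{-1/4}.$$
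A quantity is *negligible* if it is $O(L^{-k})$ for every $k$; thus $\omega$ is negligible. Throughout, $T$ is large. Remainders may depend on $K$, $h$ and a fixed real number $c$, but are uniform in everything else.

We write $P_x$ for the law of a single arm with mean $x$, and $\bar X_n$ for the average of its first $n$ observations. In both models $V\le1$ and $|V'|\le1$. Moreover
$$d(x,y)=\int_x^y\frac{u-x}{V(u)}\,du\ge\tfrac12(x-y)^2,\qquad d(x,y)\le\frac{(x-y)^2}{V(y)}, \tag{2.1}$$
and $d(x,\cdot)$ is convex. The likelihood ratio of $y$ against $\mu$ after $n$ observations is
$$Z_n(y)=\exp\Big\{n\int_\mu^y\frac{\bar X_n-u}{V(u)}\,du\Big\}. \tag{2.2}$$
We use Chernoff's inequality in the maximal form
$$P_x\Big\{\max_{n\le N}\pm n(\bar X_n-x)\ge Nu\Big\}\le\exp\{-Nd(x\pm u,x)\}\le e^{-Nu^2/2}. \tag{2.3}$$
We also use $E_xe^{t(X-x)}\le e^{t^2/2}$.

When a level $\mu$ is fixed, $V$ stands for $V(\mu)$. The level is *regular* if $V\ge L^{-2}$. In that case $[\mu-\omega,\mu+\omega]\subset J$, and $V(u)/V-1$ is negligible on this interval.

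For a gap $\Delta>0$ define
$$\ell=\log(T\Delta^2/V),\qquad \beta(\ell)=\ell-\tfrac32\log\ell-\log(8\sqrt\pi).$$
The *core* is the set
$$\mathcal C=\{\Delta:\ \ell\ge a+2\log a,\ \Delta\le e^{-a}\}.$$
If $\mu$ is regular, then $a\le\ell\le L$ in the core.

*2B. Slices of the prior.* A *slice* is a pair $(j,\theta_{-j})$. It has the level $\mu=\max_{i\ne j}\theta_i$, the weight $\bar h=C_0\prod_{i\ne j}(1+|\theta_i|)^{-3}$, and the profile $p(x)=h_j(x)/\bar h$. By (1.2), $p+|p'|\le(1+|x|)^{-3}$ on $J$. We set $p=0$ outside $J$.

Let $\langle\cdot\rangle$ denote integration over slices with respect to the finite measure $\sum_j\bar h\,d\theta_{-j}$. Then $A=\langle p(\mu)V\rangle$. The slices with $V<v$ have measure $O(v)$.

Define
$$g=\int_0^\infty\Big\{\frac{p(\mu-\Delta)\Delta}{d(\mu-\Delta,\mu)}-\frac{2p(\mu)V}{\Delta}I\{\Delta<1\}\Big\}\,d\Delta,$$
where the first term is zero when $\mu-\Delta\notin J$. By (2.1), $\Delta/d(\mu-\Delta,\mu)=2\tilde V/\Delta$ for some $\tilde V\le 1$ with $|\tilde V-V|\le\Delta$. If $\mu-\Delta\notin J$, then $V\le\Delta$. So the integrand is at most 4 in absolute value for $\Delta<1$, and at most $2p(\mu-\Delta)$ for $\Delta\ge1$. Hence $g$ is bounded, the limit in (1.5) equals $\langle g\rangle$, and
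$$\int_{\Delta>e^{-a}}\frac{p(\mu-\Delta)\Delta}{d(\mu-\Delta,\mu)}\,d\Delta=g+2ap(\mu)V+O(e^{-a})=O(a). \tag{2.4}$$

Next put
$$F=p(\mu)V\Big[\tfrac12L^2-\tfrac32L\log L+\{1-\log(8\sqrt\pi)-\log V\}L\Big]+gL,$$
so that
$$\langle F\rangle=\tfrac12AL^2-\tfrac32AL\log L+(B-A)L. \tag{2.5}$$
We have $2\,d\Delta/\Delta=d\ell$, and $\ell$ runs up to $L-2a-\log V$ in the core. Direct integration and (2.4) give, for regular $\mu$ and fixed $\kappa$,
$$\begin{aligned}p(\mu)\int_{\mathcal C}\frac{2V}{\Delta}\{\beta(\ell)-\tfrac12+\kappa\}\,d\Delta&+L\int_{\Delta>e^{-a}}\frac{p(\mu-\Delta)\Delta}{d(\mu-\Delta,\mu)}\,d\Delta\\&=F+\kappa p(\mu)VL+O(a^2).\end{aligned} \tag{2.6}$$

Finally,
$$\big\langle(|F|+p(\mu)VL)\,I\{p(\mu)V<3L^{-2}\}\big\rangle=o(L). \tag{2.7}$$
Indeed, the integrand is $O(L)$ on these slices, and their measure tends to zero because $h>0$.

*2C. Two lemmas.* The first is a Laplace approximation.

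**Lemma 1.** *Let $\mu$ be regular. Suppose that $s=\mu-\bar X_n\in(0,\omega/2]$ and $y=ns^2/(2V)\in[a/2,2L]$. Then*
$$G_n:=\int_0^\omega\delta Z_n(\mu+\delta)\,d\delta=\{1+o(1)\}\frac{V}{2ny}.$$
*For every interval $I\subset[0,\omega]$ containing the points $s(1\pm y^{-1/4})$,*
$$\int_IZ_n(\mu-u)\,du=\{1+o(1)\}(2\pi V/n)^{1/2}e^y.$$

**Proof:** Let $\zeta$ be a negligible bound for $|V/V(u)-1|$ on $[\mu-\omega,\mu+\omega]$. Substitute $\delta=Vv/(ns)$ in $G_n$. By (2.2),
$$\log Z_n(\mu+\delta)=-\{1+O(\zeta)\}\{v+v^2/(4y)\},$$
and $v$ runs from 0 to at least $4y$. Thus $G_n\sim V^2/(ns)^2=V/(2ny)$.

Next, $\log Z_n(\mu-u)$ lies between the two parabolas $n\{(1\mp\zeta)su-(1\pm\zeta)u^2/2\}/V$. Each has maximum $y+o(1)$, attained at $s\{1+O(\zeta)\}$. The corresponding normal densities have standard deviation asymptotic to $(V/n)^{1/2}=s/(2y)^{1/2}$, so $I$ carries a fraction $1-o(1)$ of their mass. $\square$

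The second lemma evaluates expected counts to second order. Let $\mu$ be regular, $\Delta\in\mathcal C$ and $x=\mu-\Delta$. Put
$$n_0=2V\ell/\Delta^2=2\ell Te^{-\ell},\qquad n_1=\lceil(1-\eta)n_0\rceil,\qquad n_2=\lceil(1+\eta)n_0\rceil.$$
The definition of the core gives $e^a\le n_1<n_2\le Te^{-a}$. Write
$$W_n=n(x-\bar X_n),\qquad y_n=n(\mu-\bar X_n)^2/(2V).$$
Let $\mathcal H$ be the event that $|W_n|\le(Vn_0)^{1/2}\log L$ and $|X_n-x|\le L$ for all $n\le n_2$. Stopping times may depend on auxiliary variables which are independent of the arm and whose law does not involve its mean.

**Lemma 2.** *(i) $P_x(\mathcal H^c)$ is negligible. On $\mathcal H$ we have $W_n=o(\eta n_0\Delta)$ for $n\le n_2$, and*
$$\mu-\bar X_n=\Delta\{1+o(\eta)\},\qquad y_n=\ell\,(n/n_0)\{1+o(\eta)\}\qquad(n_1\le n\le n_2).$$
*In particular, $y_{n_1}<\beta(\ell)+c-2$ and $y_{n_2}>\beta(\ell)+c+2$ on $\mathcal H$.*

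*(ii) Every stopping time $\sigma$ with $n_1\le\sigma\le n_2$ satisfies*
$$\frac{\Delta^2}{2V}E_x\sigma=E_x(y_\sigma;\mathcal H)-\tfrac12+o(1). \tag{2.8}$$

**Proof:** Apply (2.3) with $N=n_2$ and $u=(Vn_0)^{1/2}(\log L)/n_2\le\Delta$. Since $d(x\pm u,x)\ge u^2/(3V)$, we get
$$P_x(\mathcal H^c)\le2e^{-(\log L)^2/4}+2Te^{-L^2/2}.$$
The other claims in (i) follow from $(Vn_0)^{1/2}=n_0\Delta/(2\ell)^{1/2}$, from $(\log L)/\sqrt a=o(\eta)$, and from $\eta\ell\ge a^{3/4}$, which is of larger order than $\log L$.

For (ii), expand
$$y_n=\frac{n\Delta^2}{2V}+\frac{\Delta W_n}{V}+\frac{W_n^2}{2Vn}.$$
Wald's identities give $E_xW_\sigma=0$ and $E_xW_\sigma^2=V(x)E_x\sigma$. Hence $E_x(W_\sigma^2/\sigma)$ lies between $V(x)n_1/n_2$ and $V(x)n_2/n_1$. This proves (2.8) with $E_xy_\sigma$ on the right.

Doob's inequality gives $E_x\max_{n\le n_2}W_n^4=O\{(Vn_0)^2\}$, and therefore $E_xy_\sigma^2=O(L^2)$. By the Cauchy–Schwarz inequality, $E_x(y_\sigma;\mathcal H^c)=o(1)$. $\square$

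**3. A lower bound for all policies.** Put $m=\lfloor T/L\rfloor$, $T'=T-Km$ and $\tau_j=\min(N_j,m)$. We separate the cost of trying inferior arms from the cost of abandoning the best one:
$$C_1=\sum_j\Delta_j\tau_j,\qquad C_2=T'\sum_j\Big(\theta_j-\max_{i\ne j}\theta_i\Big)^+I\{\tau_j<m\}.$$
If the best arm is pulled fewer than $m$ times, then at least $T'$ pulls of inferior arms are left uncounted in $C_1$. Consequently
$$\mathcal R\ge C_1+C_2. \tag{3.1}$$

Fix a slice. Then $\tau_j$ is a stopping time for the observations of arm $j$, the auxiliary variables being the complete sequences of the other arms and the randomisation. It therefore suffices to bound a one-armed risk.

**Lemma 3.** *Suppose that $p(\mu)V\ge L^{-2}$. For every stopping time $\tau\le m$,*
$$r:=\int p(x)\big[(\mu-x)^+E_x\tau+e^cT'(x-\mu)^+P_x\{\tau<m\}\big]\,dx\ge F+(c+1)p(\mu)VL-o(L).$$

**Proof:** The right side is $O(L^2)$, so we may assume that $r\le L^3$. On $[\mu-\omega,\mu+\omega]$ we have $p\ge p(\mu)-\omega\ge L^{-2}/2$. For $0<\delta\le\omega$, consider the part of $r$ that comes from $[\mu+\delta/2,\mu+\delta]$. It shows that this interval contains a point $z$ with
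$$P_z\{\tau<m\}\le L^6/(T\delta^2). \tag{3.2}$$

*Large gaps.* Let $x=\mu-\Delta\in J$ with $\Delta>e^{-a}$, and take $\delta=e^{-2a}$ in (3.2). By (2.1),
$$d(x,z)-d(x,\mu)\le4L^2\delta\Delta\le d(x,\mu)/L.$$
The divergence between $P_x$ and $P_z$ up to time $\tau$ is $d(x,z)E_x\tau$. It is at least the divergence between the two laws of $I\{\tau<m\}$, so
$$d(x,z)E_x\tau\ge P_x\{\tau<m\}(L-5a)-\log2.$$
If $d(x,\mu)E_x\tau\le L$, then Markov's inequality gives $P_x\{\tau=m\}\le1/L$. In all cases, therefore,
$$E_x\tau\ge(L-6a)/d(x,\mu). \tag{3.3}$$

*Early stopping in the core.* Let $\Delta\in\mathcal C$, and take $\delta=\Delta/L$ in (3.2). Then $P_z\{\tau<m\}\le L^{10}e^{-\ell}$. The log likelihood ratio of $x$ against $z$ at time $n$ is
$$nd(x,z)+W_n\int_x^z\frac{du}{V(u)}.$$
By Lemma 2(i), it is at most $(1-\eta/2)\ell$ on $\mathcal H$ for all $n\le n_1$. Changing measure at time $\tau$ gives
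$$P_x\{\tau<n_1\}\le P_x(\mathcal H^c)+L^{10}e^{-\eta\ell/2}, \tag{3.4}$$
which is negligible.

*The balance in the core.* Put $G_n'=\int_0^\omega Z_n(\mu-u)\,du$. Two changes of measure give
$$\int_0^\omega\delta P_{\mu+\delta}\{\tau<m\}\,d\delta=E_\mu(G_\tau;\tau<m)=\int_0^\omega E_{\mu-\Delta}(G_\tau/G'_\tau;\tau<m)\,d\Delta.$$
Let $D=e^cT'(G_\tau/G'_\tau)I\{\tau<m\}$. The part of $r$ that comes from $x>\mu-e^{-a}$ is then at least
$$\{p(\mu)-\omega\}\int_{\mathcal C}E_{\mu-\Delta}(\Delta\tau+D)\,d\Delta. \tag{3.5}$$

Fix $\Delta\in\mathcal C$ and let $\sigma=\min\{\max(\tau,n_1),n_2\}$. We claim that on $\mathcal H\cap\{\tau\ge n_1\}$,
$$D\ge\frac{2V}{\Delta}\{1+\beta(\ell)+c-y_\sigma-o(1)\}. \tag{3.6}$$
If $\tau>n_2$, the right side is negative by Lemma 2(i). Otherwise $\sigma=\tau<m$, with $\sigma\sim n_0$ and $y_\sigma\sim\ell$. Lemma 1 then gives
$$D\sim\frac{e^cT\sqrt V\,e^{-y_\sigma}}{2\ell\,(2\pi n_0)^{1/2}}=\frac{2V}{\Delta}\exp\{\beta(\ell)+c-y_\sigma\},$$
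and (3.6) follows from $e^v\ge1+v$.

By (3.4), $E_x\tau\ge E_x\sigma-o(V/\Delta^2)$. Now take expectations in (3.6) and use (2.8). The terms $E_x(y_\sigma;\mathcal H)$ cancel, and we are left with
$$E_x(\Delta\tau+D)\ge\frac{2V}{\Delta}\{\beta(\ell)+c+\tfrac12-o(1)\}.$$
Insert this in (3.5), and add the contribution of (3.3). The lemma follows from (2.4) and from (2.6) with $\kappa=c+1$. $\square$

We integrate Lemma 3 over slices. On the slices that it excludes we use $r\ge0$ and (2.7). This proves the following.

**Proposition 1.** *For each real $c$, uniformly over all policies,*
$$EC_1+e^cEC_2\ge\langle F\rangle+(c+1)AL-o(L).$$

**4. A class of policies and their deficiency.**

*4A. The policy $\Pi_c$.* Put $M=\lceil L^{10}\rceil$, $w_n=(6L/n)^{1/2}$ and $k^+=Te^{-a}$. With $t=\log(T/k)$, define the threshold
$$b(k)=\begin{cases}L,&k<e^a,\\ t-\frac12\log t-\log(4\sqrt\pi)+c,&e^a\le k\le k^+.\end{cases} \tag{4.1}$$
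Note that $a/2\le b(k)\le L$. Below, $\bar X_{j,n}$ always denotes the average of the *first* $n$ observations of arm $j$.

All arms are active at the start. Round $n=1,\dots,T$ has three steps.

1. Pull once each active arm that has fewer than $n$ observations. Then drop every active $j$ for which $\bar X_{j,n}<\bar X_{i,n}-2w_n$ for some active $i$.
2. Suppose that no leader has yet been appointed and that $n$ is a power of two. If an active $i$ satisfies $\bar X_{i,n}\ge\bar X_{j,n}+3(a/n)^{1/2}$ for all other active $j$, appoint $i$ as leader. At most one appointment is ever made.
3. This step is taken only if there is a leader $i$ and it is still active. If $n>k^+$, drop all other arms. If $n\le k^+$, pull $i$ until it has $Mn$ observations, and put $u_k=\bar X_{i,Mk}-w_{Mk}$. Drop every other active $j$ such that, for some $k\le n$,
$$\bar X_{j,k}<u_k,\qquad k\,d(\bar X_{j,k},u_k)\ge b(k). \tag{4.2}$$
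An index $k\ge e^a$ is allowed in (4.2) only if $V(u_k)\ge2L^{-2}$.

The policy consists of the first $T$ pulls of this scheme. It does not involve $h$. Events below refer to the complete run of $T$ rounds, which uses at most $T$ observations from each arm.

*4B. The test.* We need the error probability and the duration of the test (4.2). For $\mu\in J$, let $\mathcal A_\mu$ be the event that $\bar X_k<\mu$ and $kd(\bar X_k,\mu)\ge b(k)$ for some $k\le k^+$. Here indices $k\ge e^a$ are allowed only if $\mu$ is regular.

**Lemma 4.** *With integration restricted to $\mu+\delta\in J$,*
$$T\int_0^\omega\delta P_{\mu+\delta}(\mathcal A_\mu)\,d\delta\le\{e^{-c}+o(1)\}VL+O(a),\qquad T\int_\omega^\infty\delta P_{\mu+\delta}(\mathcal A_\mu)\,d\delta=O(a).$$

**Proof:** For $z<\mu$, (2.1) gives $d(z,\mu+\delta)\ge d(z,\mu)+\delta^2/2$. By (2.3), an error at a given $k$ has probability at most $\exp\{-b(k)-k\delta^2/2\}$. Summing these bounds, the indices $k<e^a$ contribute at most $\sum_{k<e^a}1/k=O(a)$ to the two integrals together. The indices $k\ge e^a$ contribute at most $T^2\exp(-e^{a/2}/2)=o(1)$ to the second integral.

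It remains to treat $\delta\le\omega$ and $k\ge e^a$, for regular $\mu$. Let $s_k>0$ solve $kd(\mu-s_k,\mu)=b(k)$. Then
$$\frac2{L\sqrt T}\le s_k\le\frac\omega2,\qquad y:=\frac{ks_k^2}{2V}=b(k)+o(1).$$
Let $\nu$ be the first $k\in[e^a,k^+]$ with $\bar X_k\le\mu-s_k$, and let $\nu=\infty$ if there is none. Put
$$\hat G_k=\int_{1/(L\sqrt T)}^{\omega}\frac{2V}{u}Z_k(\mu-u)\,du.$$
By (2.2), the ratio $G_k/\hat G_k$ is increasing in $\bar X_k$. On $\{\nu=k\}$ it is therefore at most its value at $\bar X_k=\mu-s_k$. At that point Lemma 1 and (4.1) give
$$\frac{TG_k}{\hat G_k}\le\{1+o(1)\}\frac{TV}{2ky}\cdot\frac{s_k}{2V}\Big(\frac k{2\pi V}\Big)^{1/2}e^{-y}=\{1+o(1)\}\frac{Te^{-y}}{4k(\pi y)^{1/2}}=e^{-c}+o(1).$$
Hence
$$T\int_0^\omega\delta P_{\mu+\delta}\{\nu<\infty\}\,d\delta=E_\mu(TG_\nu;\nu<\infty)\le\{e^{-c}+o(1)\}E_\mu(\hat G_\nu;\nu<\infty).$$
The last expectation is at most $\int_{1/(L\sqrt T)}^\omega(2V/u)\,du\le VL$. $\square$

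Now put $z_k=\mu-2w_{Mk}$. Call an index $k\le k^+$ *decisive* if $\bar X_k<z_k$ and $kd(\bar X_k,z_k)\ge b(k)$. Let $\rho$ be the first decisive index, or $\lfloor k^+\rfloor+1$ if there is none.

**Lemma 5.** *Suppose that $V\ge3L^{-2}$ and $x=\mu-\Delta\in J$.*

*(i) If $\Delta\in\mathcal C$, there is a stopping time $\sigma\in[n_1,n_2]$ such that $\rho\le\sigma$ on $\mathcal H$ and*
$$\Delta E_x\sigma\le\frac{2V}{\Delta}\{\beta(\ell)+c-\tfrac12+o(1)\}.$$

*(ii) If $\Delta>e^{-a}$, then*
$$E_x\rho\le\frac{L+4L^{5/6}}{d(x,\mu)}+\frac{2L^{2/3}}{\Delta^2}+1.$$

**Proof:** In both parts we use only indices $k\ge(L\Delta)^{-2}$. For these, $\mu-z_k\le\Delta L^{-3}$.

(i) For $n_1\le k\le n_2$ we have $t=\ell-\log(2\ell)+o(1)$, and hence $b(k)=\beta(\ell)+c+o(1)$. Let $\bar b=1/L+\max_{n_1\le k\le n_2}b(k)$. If $s=(2V\bar b/k)^{1/2}$, then $s\sim\Delta$ and
$$kd(\mu-s,z_k)=\bar b\{1+O(L^{-3})\}\ge b(k).$$
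So $k$ is decisive whenever $k(\mu-\bar X_k)\ge(2Vk\bar b)^{1/2}$. Let $\sigma$ be the first such $k$ in $[n_1,n_2]$, or $n_2$ if there is none.

By Lemma 2(i), on $\mathcal H$ the boundary is reached by time $n_2$, but not at time $n_1$. The last step of $k(\mu-\bar X_k)$ is at most $L+1$, and $(L+1)/(Vn_1)^{1/2}$ is negligible. Thus $y_\sigma\le\bar b+o(1)$ on $\mathcal H$, and (2.8) completes the proof of (i).

(ii) Put $\varepsilon=\Delta L^{-1/3}$ and $q=L^{-1/6}$. Split the following integral at $u=x+q\Delta$, and use the convexity of $d(x,\cdot)$:
$$d(x,\mu)-d(x+\varepsilon,\mu)=\int_x^\mu\frac{\min(u-x,\varepsilon)}{V(u)}\,du\le d(x,x+q\Delta)+qd(x,\mu)\le2qd(x,\mu).$$
Let $k_1=\lceil(1+4q)L/d(x,\mu)\rceil$. By (2.1), $k_1\ge(L\Delta)^{-2}$. For $k\ge k_1$ we have $V(u)\ge L^{-2}$ on $[z_k,\mu]$, so replacing $\mu$ by $z_k$ lowers the divergence by at most $\Delta^2/L$. Therefore
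$$d(x+\varepsilon,z_k)\ge(1-3q)\,d(x,\mu).$$
It follows that every $k\in[k_1,k^+]$ with $\bar X_k\le x+\varepsilon$ is decisive. Hence $\rho\le k_1+Q_\varepsilon$, where $Q_\varepsilon$ is the number of $\varepsilon$-misses $\bar X_k>x+\varepsilon$. Finally, $E_xQ_\varepsilon\le\sum_ke^{-k\varepsilon^2/2}\le2/\varepsilon^2$. $\square$

*4C. The risk.*

**Proposition 2.** *The policy $\Pi_c$ satisfies*
$$EC_1\le\langle F\rangle+cAL+o(L),\qquad EC_2\le e^{-c}AL+o(L),$$
$$R_T(\Pi_c)\le\langle F\rangle+(c+e^{-c})AL+o(L).$$

**Proof:** The best arm $j^*$ is almost surely unique. Let $\mathcal E$ be the event that $|\bar X_{j,n}-\theta_j|\le w_n$ for all $j$ and all $n\le T$. Its complement has probability at most $2K/T^2$ for every $\theta$, and contributes $o(1)$ to the risk. From now on all events are intersected with $\mathcal E$.

Step 1 then never drops the best active arm. It drops $j$ by round $96L/v^2+1$, provided that some arm with mean at least $\theta_j+v$ has been active up to that round. Put
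$$\psi(v)=\min\{T|v|,\ 96L/|v|+|v|\},\qquad \Psi=\sum_{i\ne j}\psi(\theta_i-\theta_j).$$
By (1.2), each difference $\theta_i-\theta_j$ has a bounded density and a finite mean. Hence $E\Psi=O(L^2)$.

Let $\mathcal W$ be the event that an arm other than $j^*$ is appointed leader. Arm $j^*$ is active at the time of the appointment. Therefore, for every $\theta$,
$$P_\theta(\mathcal W)\le K(1+\log_2T)e^{-9a/4}\le e^{-2a}. \tag{4.3}$$

*A wrong leader.* On $\mathcal W$, let $i$ be the leader and put $\delta=\theta^*-\theta_i$. Let $\mathcal D\subset\mathcal W$ be the event that $j^*$ is dropped in Step 3.

On $\mathcal W\setminus\mathcal D$, arm $j^*$ remains active, so $\mathcal R\le M\Psi$. On $\mathcal D$, some arm with mean at least $\theta_i$ is always active, because Step 3 ceases once $i$ has been dropped. An arm with $\theta_j<\theta_i$ then has $(\theta_i-\theta_j)N_j\le\psi(\theta_i-\theta_j)$. Thus, on $\mathcal W$,
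$$\mathcal R\le T\delta I_{\mathcal D}+M\Psi,\qquad C_1\le Km\delta I_{\mathcal D}+M\Psi. \tag{4.4}$$
By (4.3), $E(M\Psi;\mathcal W)=o(1)$.

Suppose first that $j^*$ is dropped in a round $n>k^+$. The leader has survived Step 1 of that round, so $\delta^2\le96L/k^+$. By (4.3), this case contributes $O(Te^{-2a}L/k^+)=o(1)$ to $E(T\delta;\mathcal D)$.

Suppose instead that $j^*$ is dropped by (4.2). We have $\theta_i-2w_{Mk}\le u_k\le\theta_i$, and so the observations of arm $j^*$ realise the event $\mathcal A_{\theta_i}$. This case contributes at most
$$\sum_j\sum_{i\ne j}\int_{\theta_j=\theta^*}T(\theta_j-\theta_i)P_{\theta_j}(\mathcal A_{\theta_i})\,h(\theta)\,d\theta.$$
We integrate first over $\theta_j$, using Lemma 4 at the level $\theta_i$. There are three kinds of terms.

- If $\theta_i=\mu$, the level of the slice, then $p(\mu+\delta)\le p(\mu)+\omega$ for $\delta\le\omega$. These terms add up to at most $e^{-c}AL+o(L)$.
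- The slices with $0<\mu-\theta_i<\omega$ have measure $O(\omega)$, and each contributes $O(L)$.
- If $\mu-\theta_i\ge\omega$, only $\delta\ge\omega$ occurs, and the contribution is $O(a)$.

Since $Km/T\to0$, (4.4) yields
$$E(\mathcal R;\mathcal W)\le e^{-c}AL+o(L),\qquad E(C_1;\mathcal W)=o(L). \tag{4.5}$$

*No wrong leader.* Off $\mathcal W$, arm $j^*$ is never dropped, and no other arm is pulled in Step 3. Hence $\Delta_jN_j\le\psi(\Delta_j)$ for all $j$. Also $N_{j^*}\ge T/K-1\ge m$, so that $C_2=0$. In view of (3.1) and (4.5), it remains to prove that
$$E(\mathcal R;\mathcal W^c)\le\langle F\rangle+cAL+o(L). \tag{4.6}$$

The bound $\Delta_jN_j\le\psi(\Delta_j)$ lets us discard the following cases, at a total cost of $O(1)$:

- events whose probability given $\theta$ is negligible;
- slices with $V<3L^{-2}$, since they have measure $O(L^{-2})$;
- arms with $\Delta_j\le e^{-a}$ that are not second best. Here a third mean lies in an interval of length $\Delta_j$, and $\Delta_j\psi(\Delta_j)=O(L)$.

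Let $\gamma$ be the gap of the second best arm, and let $\bar n$ be the least power of two with $\bar n\ge36a/\gamma^2$. Then $\bar n\le1+72a/\gamma^2$. If $\bar n\le T$, arm $j^*$ is leader by round $\bar n$, except with negligible probability at most $Ke^{-9a/4}$.

Apply Lemma 5 to an inferior arm $j$, with $\mu=\theta^*$. We have $u_k\ge z_k$, and $V(u_k)\ge2L^{-2}$ for $k\ge e^a$. So (4.2) holds at every decisive $k$, and
$$N_j\le\max(\bar n,\rho). \tag{4.7}$$
This is also true, trivially, if $\bar n>T$. We now distinguish three ranges of $\Delta=\Delta_j$.

(a) *Gaps below the core.* Here $\Delta^2\le a^2e^a/T$ and $\gamma=\Delta$. By (4.7),
$$\Delta N_j\le\Delta(k^++1)+\min(T\Delta,\ 72a/\Delta+\Delta).$$
The integral of this over the range is $O(a^2)$.

(b) *Gaps in the core.* Again $\gamma=\Delta$, and we may assume that $\mathcal H$ occurs. Then $N_j\le\sigma+\bar nI\{\bar n>n_1\}$. The inequality $\bar n>n_1$ forces $V\ell\le40a$. The second term therefore contributes
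$$O\big(a\,\langle\min(L,40a/V)\rangle\big)=O(a^2\log L).$$

(c) *Gaps above the core.* Here
$$\Delta N_j\le\Delta\rho+\Delta+\min(72a\Delta/\gamma^2,\ 96L/\Delta).$$
The middle term has finite expectation. If $j$ is second best, the last term contributes $O(a^2)$. Otherwise we integrate it first over the second best mean, that is, over $\gamma$. This gives $O\{(aL)^{1/2}\}$, uniformly in $\Delta$.

All these extra contributions are $o(L)$. What remains is $\Delta E_x\sigma$ in the core and $\Delta E_x\rho$ above it, integrated against the prior. In the core, $p(\mu-\Delta)\le p(\mu)+e^{-a}$. We apply Lemma 5, then (2.4), and then (2.6) with $\kappa=c$; note that $aL^{5/6}=o(L)$. Together with (2.7), this gives (4.6). $\square$

**Proposition 3.** *In both models, for every $K\ge2$ and every prior as in (1.2),*
$$R_T^*=\tfrac12AL^2-\tfrac32AL\log L+BL+o(L).$$
*Moreover, for every real $c$,*
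$$\lambda(c):=\lim_{T\to\infty}\frac{R_T(\Pi_c)-R_T^*}{\log T}=A(c+e^{-c}-1). \tag{4.8}$$
*In particular, $\Pi_0$ is within $o(\log T)$ of the minimum for each such prior.*

**Proof:** Take $c=0$ in Propositions 1 and 2, and use (3.1). This gives $R_T^*=\langle F\rangle+AL+o(L)$, which by (2.5) is the stated expansion.

For general $c$, the bounds on $EC_1$ and $EC_2$ in Proposition 2 are compatible with Proposition 1 only if both hold with equality, up to $o(L)$. By (3.1), the bound on $R_T(\Pi_c)$ then holds with equality as well. Subtraction gives (4.8). $\square$

**5. Some applications.**

*5A. Bernoulli arms with uniform priors.* Here $h=1$, and the largest of $K-1$ means has density $(K-1)\mu^{K-2}$. Hence $A=(K-1)/(K+1)$ and
$$R_T^*=\frac{K-1}{2(K+1)}\big(\log^2T-3\log T\log\log T\big)+B\log T+o(\log T).$$
With $V=\mu(1-\mu)$, the last constant is
$$\begin{aligned}B={}&\{2-\log(8\sqrt\pi)\}\frac{K-1}{K+1}\\&+K(K-1)\int_0^1\mu^{K-2}\Big[V\log\frac{\mu}{1-\mu}+\int_0^\mu\Big\{\frac{\Delta}{d(\mu-\Delta,\mu)}-\frac{2V}{\Delta}\Big\}d\Delta\Big]d\mu.\end{aligned}$$

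*5B. Two normal arms.* Let the prior be binormal, with any correlation in $(-1,1)$, and suppose that $\theta_1-\theta_2$ has mean zero and variance $v$. Then $A=\{2/(\pi v)\}^{1/2}$. The expectation in (1.5) is $A\int_{\varepsilon^2/(2v)}^\infty e^{-u}u^{-1}du$, so the limit there is $A\{\log(2v)-\gamma_E\}$, where $\gamma_E$ is Euler's constant. Consequently
$$R_T^*=\Big(\frac2{\pi v}\Big)^{1/2}\Big[\tfrac12L^2-\tfrac32L\log L+\Big\{2-\gamma_E+\log\frac{v}{4\sqrt\pi}\Big\}L\Big]+o(L).$$

*5C. Deficiency on the scale of the horizon.* Hodges and Lehmann (1970) express a second order loss as an equivalent change of sample size. By (1.4), multiplying the horizon by $e^x$ raises the smallest risk by $xAL+o(L)$. So, to the order considered, $\Pi_c$ loses as much in $T$ pulls as the Bayes policy does in $T\exp(c+e^{-c}-1)$ pulls. This factor depends neither on the prior nor on $K$. It is about $1.44$ for $c=1$ and $2.05$ for $c=-1$, so a threshold that is too low costs more than one that is too high by the same amount.

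**Remark.** Formula (1.4) is a limit statement and should not be taken as a numerical approximation for moderate horizons. At $T=10^4$ its second term is still about 72 per cent of the first. We have not determined the exact order of the remainder, nor the corresponding expansions for particular policies such as Thompson sampling.
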